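\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\s}{\sigma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bo}{\mathcal{B}^{\circ}}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{The exact single-time measure of a time-dependent multiplicative
cascade: fusion rules and non-Gaussian multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the random cascade in which each multiplier is renewed after one local
eddy-turn-over time. Its simultaneous multi-scale statistics has been described by a
log-normal Gibbs-like measure fitted to simulations. Here it is derived from the
dynamics. Under an explicit condition, satisfied at realistic intermittency, we prove
that the multipliers converge to a translation invariant measure with exponentially
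decaying correlations and a convergent cumulant expansion. This measure is never
log-normal: the multipliers have power-law tails. We also prove the fusion rules, with
exponential approach to a positive plateau, in a range of orders which grows without
bound as intermittency decreases. For weak intermittency we sum the cumulants of all
orders and obtain the fusion coefficients and the spin-spin correlation in closed form,
with no fitted parameter.\\
{\it Key words: Turbulence, Multiplicative Processes, Fusion Rules, Transfer Operators}
\end{abstract}

\section{Introduction}
In a turbulent flow, energy reaches the viscous scales through a long chain of eddies.
The velocity amplitude $u_n$ at wavenumber $k_n=2^n$ becomes more intermittent along
the way, so that $\la u_n^p\ra\sim k_n^{-\zeta(p)}$ with a non-linear $\zeta(p)$.
Kolmogorov \cite{k62} proposed that the universal objects are the multipliers
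$u_{n+1}/u_n$. If they are independent, the coefficient
\begin{equation}\label{C}
C^{(m)}_{p,q}=\lim_{n\to\infty}
\frac{\la u_n^pu_{n+m}^q\ra\,\la u_n^q\ra}{\la u_{n+m}^q\ra\,\la u_n^{p+q}\ra}
\end{equation}
equals one. The {\it fusion rules} \cite{eyi93,lvo96} make the weaker assertion that
it tends to a finite, non-zero plateau at large $m$.

Real multipliers are correlated. Following \cite{ben93}, Eyink, Chen and Chen
\cite{ecc} conjectured that their logarithms, the {\it spins}, have a translation
invariant Gibbs distribution, and tested this on a shell model. Benzi, Biferale and
Toschi \cite{bbt} introduced a stochastic cascade in which the correlations are
produced by the finite lifetime of the eddies. They explained $C^{(m)}_{p,q}<1$
qualitatively by noting that two shells share their ancestors only above some larger,
undetermined, scale. Benzi, Biferale and Sbragaglia \cite{bbs} then measured the spin
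covariance of this process and showed numerically that the Gaussian measure with that
covariance approximates (\ref{C}) well. They also wrote a formal cumulant series for
the corrections. Simulated coefficients of the same process enter the closure of
\cite{bbst}.

More recently Mailybaev \cite{m20} has related anomalous exponents to
Perron--Frobenius eigenvalues, assuming that a hidden scaling symmetry is
statistically restored, and has constructed a special shell model which can be solved
\cite{m21}. For other stochastic shell models, weak-noise expansions around Gaussian
multipliers are developed in \cite{mt26,m26}. To our knowledge, neither the limiting
measure nor the fusion rules have been established for the process of \cite{bbt,bbs},
and its correlations have not been calculated. These are the problems treated here.

We first define the process and its genealogy. Next we state the results valid at
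finite intermittency. We then solve the limit of weak intermittency and compare it
with the log-normal description. The proofs are collected in four appendices.

\section{The time-dependent ensemble}
The process is that of \cite{bbt,bbs}. We set $u_0=1$. When shell $n\ge1$ is updated,
at time $t$, it takes the value $u_n=Wu_{n-1}(t)$ and keeps it for a time
$\tau_n=1/(k_nu_n)$. The factors $W$ are independent, and $-\log_2W$ is Gaussian with
mean $h_0<1$ and variance $c^2>0$. In terms of lifetimes the rule reads
\begin{equation}\label{V}
\tau_n=V\tau_{n-1}(t),\qquad V=e^{-\mu+\gamma\xi},\qquad
\mu=(1-h_0)\ln2,\quad\gamma=c\ln2,
\end{equation}
with $\xi$ a standard Gaussian. We write $\Lambda=e^\mu$ for the typical ratio of
consecutive turn-over times. A different inter-shell ratio only changes $\mu$ and
$\gamma$. Brackets denote averages in the stationary state, constructed in Appendix A.
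The spins are $\s_n=\log_2(u_{n-1}/u_n)$, all taken at the same time.

Let $U=\sum_{k\ge0}\Prob(V_1+\dots+V_k<1)$, with $V_i$ independent copies of $V$. We
assume throughout that
\begin{equation}\label{H}
\delta_0\equiv\gamma\sqrt{2\ln U}<\mu,\qquad\beta\equiv\sqrt{2\ln U}/\gamma>4 .
\end{equation}
This holds for all small $c$. It also holds for $h_0=1/3$, $c=0.2$, which gives the
realistic bare anomaly $2\zeta(3)-\zeta(6)\simeq0.25$. Indeed, by the inequality of
arithmetic and geometric means, the $k$th term of $U$ is at most
$\Prob(\xi>\sqrt k(\ln k-\mu)/\gamma)$. Hence $1.99<U<2.02$, $\delta_0<0.165$ and
$\beta>8$, while $\mu\simeq0.462$.

An {\it eddy} of level $n$ is an interval $I=[t_I,t_I+\tau_I)$ between two updates of
shell $n$. Level $0$ is cut into unit intervals. The {\it parent} of $I$ is the eddy
of level $n-1$ alive at the birth time $t_I$. The {\it fronts} of $I$ are defined by
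\[
x^I_n=t_I,\qquad x^I_{k+1}=\hbox{first birth of level $k+1$ at or after }x^I_k,
\qquad x^I_\infty=\lim_k x^I_k .
\]
The descendants of $I$ at level $k$ fill the interval from $x^I_k$ to the
corresponding front of the next eddy. Earlier eddies influence this {\it family} only
through the {\it input}
\[
B^I_k=(x^I_{n+k}-t_I)/\tau_I,\qquad 0=B_0\le B_1\le\dots\le B_\infty<\infty .
\]
More precisely, condition on the levels up to $n$ and on the families preceding $I$.
Then the family of $I$ is a rescaled copy of the family of a root $[0,1)$ with input
$B^I$. Writing $|J|$ for the depth of $J$ below the root, we obtain a transfer
operator on bounded measurable functions of the input:
\begin{equation}\label{L}
L_p^nf(B)=\E_B\sum_{|J|=n}\tau_J^{1-p}f(B^J).
\end{equation}
If $\nu_0$ is the stationary law of the input at level $0$ and $\nu_n=\nu_0L_p^n$,
then $\la\tau_n^{-p}\ra=\nu_n(1)$.

Two growth rates will matter:
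\begin{equation}\label{rates}
\lambda_p=\lim_n\|L_p^n\|^{1/n},\qquad
\kappa_p=\limsup_n\Big(\sup_{B,x}\E_B\sum_{|J|=n,\ J\ni x}\tau_J^{1-p}\Big)^{1/n}.
\end{equation}
We call the order $p$ {\it admissible} if $\kappa_p<\lambda_p$. This says that the one
eddy alive at a prescribed instant weighs exponentially less than a whole generation.

\section{Rigorous results at finite intermittency}
From now on $C<\infty$ and $\theta<1$ are constants which may change from line to
line. The first result concerns the measure itself.

\begin{theorem}
Assume (\ref{H}).
\begin{itemize}
\item[(i)] As $n\to\infty$ the law of $(\s_{n+1},\s_{n+2},\dots)$ converges in total
variation, exponentially fast, to a translation invariant measure.
\item[(ii)] In this measure $|\la\s_i\s_{i+m}\ra_c|\le C\theta^m$.
\item[(iii)] In this measure, for all large $x$,
\[
e^{-Cx}\le\Prob(\s_i<-x)\le\Prob(|\s_i|>x)\le e^{-x/C}.
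\]
\item[(iv)] The functions $\zeta(p)$ and, for each $m$, $\ln C^{(m)}_{p,q}$ exist and
are analytic near the origin. Their Taylor coefficients are the limits of the
corresponding sums of spin cumulants.
\end{itemize}
\end{theorem}

Parts (i) and (ii) establish the scale invariance and the short range of the
correlations postulated in the Gibbs-like approach. Part (iv) shows that the cumulant
expansion proposed in \cite{bbs} converges. Part (iii) shows that no Gaussian measure
can be exact. Although $W$ is log-normal, the moments of the simultaneous multiplier
$u_n/u_{n-1}$ diverge beyond a finite order in the limit. Exponential spin tails are
also observed in the shell model \cite{ecc}, where they are attributed to a different
mechanism.

The second result is the fusion rule.

\begin{theorem}
Assume (\ref{H}). For admissible $p$,
$\la u_n^p\ra=A_pk_n^{-\zeta(p)}(1+O(\theta^n))$, with $A_p>0$ and
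$\zeta(p)=p-\log_2\lambda_p$. If $p>0$, $q\ge0$, and $q$ and $p+q$ are admissible, the
limit (\ref{C}) exists for every $m$. If moreover $q>1$, then
\begin{equation}\label{plateau}
|C^{(m)}_{p,q}-C^{(\infty)}_{p,q}|\le C\theta^m,\qquad0<C^{(\infty)}_{p,q}<\infty .
\end{equation}
Every $p$ with
\begin{equation}\label{range}
|p-1/2|<\mu/(2\delta_0)
\end{equation}
is admissible.
\end{theorem}

For $h_0=1/3$ the upper end of (\ref{range}) behaves as $0.28/c$ at small $c$, so any
given order is covered when $c$ is small enough. At $c=0.2$ it is only $1.9$. The
bound compares the shortest eddies with the longest ones, and we do not expect it to
be sharp.

The idea of the proof is as follows. We say that $I$ {\it screens} a time $t$ if
$t>x^I_\infty$, that is, if no earlier family ever reaches $t$. It screens a
descendant $J$ if it screens $t_J$. Cutting a line of ancestors at successive nearest
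screening ancestors splits it into pieces. Long pieces carry exponentially little
weight, and each piece acts as a compact operator. The general scheme is that of
Ornstein--Zernike theory \cite{civ} and of operator renewal equations \cite{sarig}.

\section{An explicit solution for weak intermittency}
As $c\to0$ the births of level $n$ form, locally, a lattice of mesh $\Lambda^{-n}$.
The genealogy remains random because the lattices have different phases. Consider
therefore lattices with independent uniform phases. Follow upwards the ancestors of
the eddies of levels $n$ and $n+m$ alive at a given time, and let $D_m$ be the number
of levels $\le n$ at which the two lines differ.

\begin{theorem}
Let $\Lambda$ be transcendental, which excludes countably many values of $h_0$. Let
$c\to0$ with $p\gamma\to a$, $q\gamma\to b$ and
$|a|+|b|<\mu/\sqrt{8\ln\lceil\Lambda\rceil}$. Then, for every $m$,
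\begin{equation}\label{weak}
C^{(m)}_{p,q}\longrightarrow\E\,\rho^{D_m},\qquad\rho=e^{-ab}.
\end{equation}
In the measure of Theorem 1, $c^{-1}\sum_{j=1}^m(\s_j-h_0)$ converges, in law and with
all moments, to $\xi\sqrt{m+2D_m}$, with $\xi$ independent of $D_m$. If $c\to0$ is
taken before $n\to\infty$, (\ref{weak}) holds for all $a,b\ge0$.
\end{theorem}

This makes the ancestor argument of \cite{bbt} quantitative, because the law of $D_m$
can be computed. Let $\varphi_j$, $j\in\mathbb Z$, be independent and uniform on
$[0,1]$. Going back from birth to birth, the line issued from level $n+m$ enters level
$n$ with a delay $Y_m=\sum_{j=1}^m\varphi_j\Lambda^{-j}$, in units of $\Lambda^{-n}$.
At level $n-j$ the two ancestors are $X_j$ meshes apart, where
\[
X_0=\lfloor Y_m+\varphi_0\rfloor,\qquad
X_{j}=\lfloor X_{j-1}/\Lambda+\varphi_{-j}\rfloor,\qquad D_m=\min\{j:X_j=0\}.
\]
This is a finite, non-increasing Markov chain. Take $\Lambda\ge3/2$, which includes
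the neighbourhood of the Kolmogorov value $2^{2/3}$. Then $X_0\le2$, with
\[
\E X_0=\frac{1-\Lambda^{-m}}{2(\Lambda-1)},\qquad
\Prob(X_0=2)=e_m\equiv\E(Y_m-1)_+ .
\]
Here $e_0=e_1=0$, and all $e_m$ vanish if $\Lambda\ge2$. The chain stays at $1$ with
probability $1/\Lambda$. For $\Lambda<2$ it stays at $2$ with probability
$2/\Lambda-1$. Otherwise it goes down by one. Thus $g_k=\E[\rho^{D_m}|X_0=k]$ is
\[
g_1=\frac{\rho(\Lambda-1)}{\Lambda-\rho},\qquad
g_2=\frac{2\rho(\Lambda-1)}{\Lambda-(2-\Lambda)\rho}\,g_1,
\]
and the fusion coefficient (\ref{weak}) equals
\begin{equation}\label{closed}
\E\rho^{D_m}=1-\Lambda(1-\rho)\left[\frac{1-\Lambda^{-m}}{2(\Lambda-1)(\Lambda-\rho)}
-\frac{e_m}{\Lambda-(2-\Lambda)\rho}\right].
\end{equation}
The simulations of \cite{bbt} suggested the form $1-\Delta_{p,q}f(m)$ with a possibly
universal $f$. In this limit the form is exact for $\Lambda>2$, with
$f(m)=1-\Lambda^{-m}$. For $\Lambda<2$ it is corrected by the term in $e_m$.

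\subsection{Comparison with the log-normal measure}
The variance of a sum of $m$ spins is asymptotic to $c^2(m+2\E D_m)$. Taking second
differences gives, for $m\ge1$,
\begin{equation}\label{cov}
\frac{\la\s_i\s_i\ra_c}{c^2}\to\frac{\Lambda}{\Lambda-1},\qquad
\frac{\la\s_i\s_{i+m}\ra_c}{c^2}\to-\frac{\Lambda^{-m}}2
-\frac{\Lambda\,(e_{m+1}-2e_m+e_{m-1})}{2(\Lambda-1)} .
\end{equation}
This is the quantity which had to be measured in \cite{bbs}. It is negative for $m=1$,
as observed there. Its inverse is the coupling matrix $A_{ij}$ of the optimal
log-normal potential. For $\Lambda>2$, summing and inverting the Fourier series of
(\ref{cov}) gives
\begin{equation}
c^2A_{ij}=\frac{2(\Lambda-1)}{3\Lambda-1}
\left[\delta_{ij}+\frac{\mathcal J\,r^{|i-j|}}{r^{-1}-r}\right],\qquad
\mathcal J=\frac{(\Lambda+1)(\Lambda-1)^2}{\Lambda(3\Lambda-1)},
\end{equation}
where $0<r<1$ solves $r+r^{-1}=\Lambda+\Lambda^{-1}-\mathcal J$. The interaction is
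antiferromagnetic and exactly exponential.

With the covariance (\ref{cov}), the log-normal formula of \cite{bbs} becomes
$\rho^{\E D_m}$. It amounts to replacing the random depth by its mean, and by Jensen's
inequality it is strictly too small whenever $ab\ne0$. Nor do the spins become
Gaussian as $c\to0$. From $\Prob(D_1>j)=\Lambda^{-j-1}/2$, the flatness of one spin
tends to
\begin{equation}
\frac{3\,\E(1+2D_1)^2}{(\E(1+2D_1))^2}=3\,(1+\Lambda^{-1})^2,
\end{equation}
which is close to $8$ near the Kolmogorov value.

For $m=1$, (\ref{closed}) reduces to $1-(1-\rho)/(2(\Lambda-\rho))$. The simulations
of \cite{bbst} were fitted by $C^{(1)}_{2,3}=1-0.44\rho_5$, where
$\rho_5=\zeta(2)+\zeta(3)-\zeta(5)$. With the log-normal identification
$\rho=2^{-\rho_5}$, $\Lambda\simeq2^{2/3}$ and $\rho_5=0.2$, our formula gives $0.910$
and the fit gives $0.912$. This is only an indication, since these parameters are
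outside the range of the theorem.

\section{Conclusions}
The single-time measure of the time-dependent cascade has been constructed from its
dynamics. It is scale invariant, has short-range correlations and obeys the fusion
rules at the orders specified in Theorem 2. It is not log-normal, and for weak
intermittency its two-scale statistics is an explicit mixture of Gaussians over random
genealogies.

Three questions remain open. At $c=0.2$ we have not verified admissibility of the
orders $p+q=4,6$ simulated in \cite{bbs}. We have not shown that the conditional
probabilities of the limiting measure derive from a potential, which is the strict form
of the hypothesis of \cite{ecc}. Finally, the proofs use the fact that small scales do
not act on large ones, and so they do not apply to deterministic shell models.

\subsection{Appendix A}
Unless otherwise stated we work in the family of a root $[0,1)$, levels are counted
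from the root, and bounds are uniform in the input.

\paragraph{A priori bounds.}
Give each eddy its own sequence $V_1,V_2,\dots$ of relative lifetimes for its children.
Whatever the input, at most $M=\min\{k:V_1+\dots+V_k\ge1\}$ of them are used. The family
is thus a subtree of a branching process which does not depend on the input. The
variable $M$ has all moments, and $\E M=U$. On the full tree Wald's identity gives
$\E\sum_{|J|=n}\tau_J^s=(U\E V^s)^n$, and Minkowski's inequality bounds the $L^2$ norm
of this sum by $C^n$.

Fix $\delta\in(\delta_0,\mu)$ and put $v=\mu-\delta$. Let $\Theta$ be the least number
for which the first inequality below holds on the full tree. Bounding a maximum by a
sum gives the second:
\begin{equation}\label{theta}
(\Lambda^{|J|}\tau_J)^{\pm1}\le\Theta e^{\delta|J|},\qquad
\E\Theta^\beta\le2\sum_{n\ge0}e^{-\beta(\delta-\delta_0)n}.
\end{equation}
In particular the family lies in $[0,C\Theta]$. From one level to the next a front
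either jumps to the input or advances by at most one lifetime. Hence
\begin{equation}\label{front}
x^I_\infty\le\max(x^I_k,B_\infty)+C\Theta e^{-vk},\qquad k\ge|I| .
\end{equation}
Since $V$ has a bounded density, for an interval $Z$ of length $\eps$ determined by the
levels above $d$ we have
\begin{equation}\label{anti}
\Prob(\hbox{an eddy of depth $d$ ends in }Z)\le
C\eps\,\E\sum_{|I|=d-1}\tau_I^{-1}\le C^d\eps .
\end{equation}

For $B=0$ each generation covers $[0,1)$, so (\ref{theta}) gives
$\lambda_p\ge e^{p\mu-|p|\delta}$. It also gives
$\kappa_p\le e^{(p-1)\mu+|p-1|\delta}$ for $|p-1|\le\beta$. The inequality $U\E V\ge1$
reads $\mu/\delta_0\le(\beta+\beta^{-1})/2$, so this restriction is satisfied in
(\ref{range}). Letting $\delta\downarrow\delta_0$ proves that (\ref{range}) is
admissible.

\paragraph{Loss of memory.}
{\it Suppose that two copies have the same eddies of level $j$ on $[x,\infty)$, and that
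both cover the window $[x,x+\eps]$ at all levels $k\ge j$. Let
$\ell_j\ge\ell_{j+1}\ge\dots$. The copies can be coupled so that all deeper births after
$x+\eps$ coincide, except with probability at most
\begin{equation}\label{couple}
P_1+P_2+C\sum_{k\ge j}\exp\Big(-\frac{\eps}{C(k-j+1)^2\ell_k}\Big).
\end{equation}
Here $P_i$ is the probability that, in copy $i$, an eddy of some level $k\ge j$ meeting
the window is longer than $\ell_k$.}

To prove this, use consecutive sub-windows of lengths $\eps/(2(k-j+1)^2)$. In the $k$th
we try to make the two sequences of births of level $k+1$ meet, level $k$ being already
common. Once they meet they stay together. Cut the sub-window into blocks of length
$4\ell$, with $\ell=\ell_k$. Outside the events counted in $P_i$, both sequences enter a
block $[0,4\ell]$ within $[0,\ell]$. It is enough to show that they then meet in it with
probability bounded below.

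Let $\chi(y)=\Prob(V_1,\dots,V_M\le y)$. This is positive and at least
$1-U\Prob(V>y)$. For $t\in[2\ell,3\ell]$ and a level-$k$ eddy $I'$ ending in $(0,t]$, let
$y_{I'}\tau_{I'}$ be the distance from its end to $t$. These eddies have total length at
most $4\ell$. So at least half of the times $t$ have all $y_{I'}\ge1/8$. Averaging over
these times, we find one with
\[
\sum_{I'}|\ln\chi(y_{I'})|\le8\int_{1/8}^\infty|\ln\chi(y)|\,dy<\infty .
\]
Run the sequences independently. For each of them, with probability at least
$\prod\chi(y_{I'})$, no child of any $I'$ ends after $t$. The sequence then has a birth
in the level-$k$ eddy alive at $t$. If both do, their next births have, in units of that
eddy, the law of $V$ up to a relative shift of at most $1$. The density of $V$ is
positive, so these births can be made equal with probability bounded below. This proves
(\ref{couple}).

\paragraph{The stationary state.}
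Start all shells at time $-T$ in one copy and at $-T'<-T$ in another. Apply
(\ref{couple}) to $[-T,0]$ with $j=0$ and $\ell_k=\sqrt Te^{-vk}$. By (\ref{theta}),
$P_i\le CT^{1-\beta/2}$. Hence the law on $[0,\infty)$ converges in total variation as
$T\to\infty$, and the limit is stationary.

Let $\Theta_j$ be the constant (\ref{theta}) of the level-$0$ eddy $[j,j+1)$, and put
$\Theta_*=\max\{\Theta_j:j\le0,\ C\Theta_j\ge|j|\}$. This controls all families
$j\le0$ which reach time $0$. Summing over $j$,
\begin{equation}\label{top}
\E\Theta_*^{\beta-1}\le C\,\E\Theta^\beta,\qquad
B_\infty-B_k\le C\Theta_*e^{-vk}\quad\hbox{under }\nu_0 .
\end{equation}

\subsection{Appendix B}
Here we find the asymptotics of $L^n$ at an admissible $p$, which is dropped from the
notation. The {\it weight} of a set of eddies is $\E\sum\tau_J^{1-p}$. We take
$\kappa<\kappa_+<\lambda<\lambda_+$, with $\lambda_+$ as close to $\lambda$ as needed.

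\paragraph{Short intervals.}
Consider the eddies of depth $n$ having an ancestor of depth $\ge i$ (possibly
themselves) alive at a prescribed time. By (\ref{rates}) they weigh at most
\begin{equation}\label{cross}
C\sum_{k=i}^n\kappa_+^k\lambda_+^{n-k}\le C\kappa_+^i\lambda_+^{n-i}.
\end{equation}
Let $Z$ be a prescribed interval of length $\eps$ and let $J$, of depth $n$, meet $Z$.
The ancestors of $J$ of depth $\ge i$ cover an interval. So either one of them contains
an endpoint of $Z$, or the one of depth $i$ has length at most $\eps$. The second case
weighs at most $\eps C^{i+1}\lambda_+^{n-i}$. Choosing $i$ a small fraction of $n$, and
then $\lambda_+$, we get
\begin{equation}\label{thin}
\E\sum_{|J|=n,\ J\cap Z\ne\emptyset}\tau_J^{1-p}\le C(\theta\lambda)^n(1+\eps e^{vn}).
\end{equation}

\paragraph{The renewal equation.}
Write $L^n=S_n+N_n$, where $S_n$ keeps in (\ref{L}) the eddies screened by the root, and
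$S_0=0$. The front $x_\infty$ does not decrease from parent to child. Therefore
$K_d=S_d-LS_{d-1}$ is the positive kernel which keeps the eddies screened by the root
and by no other ancestor.

Such an eddy, descending from the child $I$, is born in
$[\max(B_\infty,x^I_d),x^I_\infty]$. This interval is determined by the families
preceding $I$, and by (\ref{front}) its length is at most $C\Theta e^{-vd}$. Apply
(\ref{thin}) to the family of $I$ and sum over $I$, using
$\E\sum_{|I|=1}(\tau_I^{1-p}+\Theta\tau_I^{-p})\le C$. Apply it also to
$[B_d,B_\infty]$, using (\ref{top}). The results are
\begin{equation}\label{K}
\|K_d\|\le C(\theta\lambda)^d,\qquad\nu_0N_d1\le C(\theta\lambda)^d .
\end{equation}
The definition of $K_d$ telescopes to
\begin{equation}\label{ren}
L^n=N_n+\sum_{d=1}^nL^{n-d}K_d .
\end{equation}
For the generating functions, such as $K(z)=\sum z^dK_d$, this gives
\[
S(z)=Q(z)T(z),\qquad Q(z)=N(z)K(z),\qquad T(z)=(1-K(z))^{-1}.
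\]
The coefficient $T_n\le L^n$ keeps the eddies whose chain of nearest screening ancestors
ends at the root.

A line counted in $N_iK_d$ is born at or before $B_\infty$ at depth $i$, and after it at
depth $i+d$. So one of its eddies of depth $\ge i$ contains $B_\infty$. Hence
$\|N_iK_d\|$ is bounded both by $C\kappa_+^i\lambda_+^d$ and by
$C\lambda_+^i(\theta\lambda)^d$. The geometric mean gives
$\|Q_n\|\le C(\theta\lambda)^n$.

Since $L^n1$ depends only on $B_1,\dots,B_n$, we may evaluate it with $B_\infty=B_n$.
Only one eddy is then unscreened, so
\begin{equation}\label{freeze}
\|L^n\|\le\|S_n\|+C\kappa_+^n .
\end{equation}
It follows that $S(z)$, and hence $T(z)$, has radius of convergence exactly
$z_*=1/\lambda$.

\paragraph{Compactness.}
Give the inputs the topology of convergence of each $B_k$, including $k=\infty$. The
total weight at depth $d$ is dominated by a fixed integrable variable, so events of small
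probability can be neglected. The measure $S_d(B,\cdot)$ vanishes if $B_1\ge1$, and it is
uniformly small if $B_\infty$ is large. We claim that it is uniformly continuous, in total
variation, on $\{B_1<1,\ B_\infty\le R\}$.

For fixed $j$, the end points of the eddies of depths $1,\dots,j$ have a joint density,
which is a product of rescaled densities of $V$. At any given $(B_1,\dots,B_j)$ this
density is continuous in the input for almost every configuration. This includes $B_1=1$
if we allow a first birth there. By Scheff\'e's lemma and compactness, the law of the end
points is uniformly continuous in total variation.

Now take two close inputs $B,B'$ and put $x=\max(B_\infty,B'_\infty)+\eps$. For small
$\eps$, (\ref{anti}) lets us assume that all screened eddies of depth $d$ are born after
$x+\eps$. If there are none, there is nothing to compare. Otherwise the window
$[x,x+\eps]$ is covered at all depths $\ge d$. Choose $j\ge d$ so large that
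(\ref{couple}) is small with $\ell_k=e^{-vk/2}$, and that eddies of depth $j$ are shorter
than $\eps$ with high probability. For $B'$ close enough to $B$, the end points down to
depth $j$ can be made identical with high probability, and (\ref{couple}) applies. The
screened eddies of depth $d$ then have the same lifetimes and the same fronts in both
copies, which proves the claim.

The measures $S_d(B,\cdot)$ thus form a totally bounded set. Hence $S_d$ and $K_d$ are
compact operators.

\paragraph{Irreducibility.}
Let $\Bo=\{B_2<1\}$. Outside $\Bo$ no child is screened and all children have the
limiting front $B_\infty$, so every $K_d(B,\cdot)$ vanishes. Take $B\in\Bo$, $i\ge2$ and a
non-empty open set $O$. The following event has positive probability.
\begin{itemize}
\item The first child ends in $(B_2,1)$. Call $I$ the second child.
\item For $2\le k\le j$ the eddy born at $B_k$ ends near a point of our choice, these
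points being increasing and beyond $B_\infty$. Its end is then $x^I_k$.
\item At depth $j+1$ the eddies preceding the front are very short, and
$x^I_\infty-x^I_j$ is as small as we wish. Here we apply (\ref{theta}) to each of them and
use the smallness of $\sum\tau^\beta$.
\item The line of first children from $I$ to an eddy $J$ of depth $i$ exists, with
lifetimes near values of our choice.
\end{itemize}
For large $j$ we can arrange $B^J\in O$. The eddy $J$ is screened by the root, and its
other ancestors have the same limiting front as $J$. So $J$ is counted in $K_i$, and
$K_i(B,O)>0$. Moreover the chain of nearest screening ancestors of any descendant of $J$
avoids the depths $1,\dots,i-1$ and ends at the root. If $f\ge0$ and $S_df\not\equiv0$,
then $S_df>0$ on some open $O$. We conclude that
\begin{equation}\label{ac}
S_d(B',\cdot)\ll T_n(B,\cdot)\qquad\hbox{for all }B',\ B\in\Bo,\ n\ge d+2 .
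\end{equation}

\paragraph{The leading pole.}
By the analytic Fredholm theorem, $T(z)$ is meromorphic in a disc of radius larger than
$z_*$. Since $\|T(z)\|\le\|T(|z|)\|$ for $|z|<z_*$, the point $z_*$ is a pole. The
positive compact operator $K=K(z_*)$ therefore has spectral radius $1$, the spectral
radius being continuous on compact operators. The Krein--Rutman theorem gives a non-zero
$g=Kg\ge0$ and a normalized positive functional $\pi=\pi K$. The latter is a probability
measure, because the measures $K(B,\cdot)$ are totally bounded. We have $\pi(\Bo)>0$, so
$\pi$ charges every non-empty open set. By (\ref{ac}), $g>0$ on $\Bo$ and
$K(B',\cdot)\ll\pi$ for every $B'$.

Suppose $K(z)f=f\neq0$ with $|z|=z_*$. Then $|f|\le K^j|f|$ for all $j$, with equality
$\pi$-almost everywhere. Choose $B\in\Bo$ at which equality holds for all $j$. Then
$z^nf$, where it is non-zero, has the phase of $f(B)$ almost everywhere for
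$T_n(B,\cdot)$. Using (\ref{ac}) for $n$ and $n+1$, we get $z=z_*$, and $f=Kf$ has
constant phase. The same applies to $f-g\,\pi(f)/\pi(g)$, which has mean zero and must
therefore vanish.

Since $\pi(g)>0$ and $\pi K'(z_*)g>0$, the point $z_*$ is a simple pole with residue
proportional to $g\otimes\pi$, and it is the only pole on its circle. Together with
(\ref{K}) and (\ref{freeze}) this gives, in norm,
\begin{equation}\label{PF}
\begin{gathered}
S_n=\lambda^n\,\psi\otimes\pi+O((\theta\lambda)^n),\qquad\|L^n\|\le C\lambda^n,\\
\nu_n=A\lambda^n\pi+O((\theta\lambda)^n).
\end{gathered}
\end{equation}
Here $\psi$ is a positive multiple of $Q(z_*)g\ge g$. The constant $A=\nu_0(\psi)$ is
positive, because the positive density of $V$ gives $\nu_0(\Bo)>0$. This proves the first
statement of Theorem 2. From now on we may put $\lambda_+=\lambda$ in (\ref{cross}). Also,
(\ref{ren}) gives
\begin{equation}\label{LN}
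L^iN_k1=N_{i+k}1+\sum_{d=k+1}^{i+k}L^{i+k-d}K_d1\le N_{i+k}1+C\theta^k\lambda^{i+k}.
\end{equation}

By H\"older's inequality and Wald's identity, the bounds on $K_d$, $Q_d$ and $\nu_0N_d$
persist for complex orders near $p$. The simple pole then depends analytically on the
order, and the expansion of $\nu_n$ holds uniformly in a complex neighbourhood of $p$.

\subsection{Appendix C}
We now prove Theorem 1 and complete Theorem 2.

\paragraph{The inertial-range limit.}
Consider the level-$n$ eddy alive at time $t$. Let $d_n(t)$ be the least $d\ge0$ such that
its ancestor of level $n-d$ screens $t$, and $d_n=\infty$ if there is none. All eddies of
level $\ge n$ alive at $t$ belong to the family of that ancestor. So, for a function $G$ of
$\tau_n(t),\tau_{n+1}(t),\dots$ which is homogeneous of degree $-P$,
\begin{equation}\label{dec}
\la G\ra=\sum_{d=0}^n\nu_{n-d}(\Gamma_d)+\la G;\,d_n=\infty\ra,\qquad
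\Gamma_d(B)=\E_B\int_{Z_d}G\,dt .
\end{equation}
Here $\nu$ is taken at order $P$, and $G$ is read from depth $d$ downwards. The set $Z_d$
consists of the times covered at depth $d$ whose nearest screening ancestor is the root.
For $d\ge1$ it lies in the intervals used to prove (\ref{K}), and
$|Z_d|\le CM\Theta e^{-vd}$. The last term involves only the times in $[B_n,B_\infty]$.
For admissible $P$, the proof of (\ref{K}) thus gives
\begin{equation}\label{depth}
\E_B\int_{Z_d}\tau_d^{-P}dt\le C(\theta\lambda_P)^d,\qquad
\la\tau_n^{-P};\,d_n\ge d\ra\le C\theta^d\lambda_P^n\quad(d\le n).
\end{equation}

Take $P=0$ and $|G|\le1$. Then $\lambda_0=1$ because $\nu_n(1)=1$. By (\ref{PF}) and
(\ref{depth}), $\la G\ra$ converges exponentially fast, uniformly in $G$. This is
Theorem 1(i).

Take next $G=\tau_n^{-p}\tau_{n+m}^{-q}$ with $p>0$, $q\ge0$, $P=p+q$. H\"older's
inequality gives $\|\Gamma_d\|\le C_m(\theta^{p/P}\lambda_P)^d$, and the same bound with
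$d=n$ for the last term of (\ref{dec}). So $\lambda_P^{-n}\la G\ra$ converges, and
(\ref{C}) exists.

For complex $p,q$, put $s=|p|+|q|$ and $y_n=\Lambda^n\tau_n$, and take
$G=y_n^{-p}y_{n+m}^{-q}$. If $s\le\beta-2$, (\ref{theta}) and (\ref{top}) give directly
\begin{equation}\label{crude}
\E_B\int_{Z_d}|G|\,dt\le C_me^{(s\delta-v)d},\qquad
\la|G|;\,d_n=\infty\ra\le C_me^{(s\delta-v)n}.
\end{equation}
Hence the ratio in (\ref{C}) converges uniformly near $p=q=0$, as does
$n^{-1}\ln\la u_n^p\ra$. Taylor coefficients converge under uniform limits of analytic
functions. This is Theorem 1(iv).

\paragraph{Tails.}
On $\{d_n=d\}$ we have $|\s_{n+1}|\le C(1+d+\ln\Theta)$. The upper bound of Theorem 1(iii)
follows from (\ref{dec}), (\ref{depth}) and (\ref{theta}), by separating $d>\eps x$ from
$d\le\eps x$.

For the lower bound take a root with $B_\infty<1/2$, a set of positive $\pi$-measure. For
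a large $R$, with probability bounded below, its first child ends in $(1/2,1)$ and the
descendants of this child at each depth $k$ are shorter than $Re^{-vk}$. The fronts $x_k$
of the second child then satisfy $x_\infty-x_1\le CR$. By (\ref{anti}) we may also require
$x_{d+1}-x_d\ge C^{-d}$.

Independently, with probability at least $C^{-d}$, the second child is longer than $CR$
and its successive first children down to depth $d$ have $V>1$. For $t\in[x_d,x_{d+1})$
the eddy of depth $d$ is then the last of this long-lived line, while the eddy of depth
$d+1$ still descends from the first child. So $\tau_{d+1}/\tau_d\le e^{-vd}$. In the
limiting measure this gives $\Prob(\s_i\le1-vd/\ln2)\ge C^{-d}$, as required.

\paragraph{Decay of correlations.}
Let $F$ be a function of $\s_n$ and $G$ a function of $\s_{n+3k+1},\s_{n+3k+2},\dots$, both
bounded by $1$, with $n\gg k$. Let $I_1,I_2$ be the ancestors, at levels $n+k$ and $n+2k$,
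of the level-$(n+3k)$ eddy alive at $t$. By (\ref{depth}), $I_2$ screens $t$ except with
probability $C\theta^k$.

We have $F(t)=F(t_{I_1})$ unless a birth of level $n-1$ or $n$ falls in $(t_{I_1},t]$. If
$d_{n-1}\le d$, all this takes place in one family rooted at level $n-1-d$. In that family
$t-t_{I_1}\le C\Theta e^{-vk}$, and the number of such births has $L^2$ norm at most
$C^{d+1}$. The exception thus has probability at most $C\theta^d+C^{d+1}e^{-vk}$. This is
exponentially small when $d$ is a small fraction of $k$.

Let $\Gamma(B)$ be the mean integral of $G$ over the screened times covered at depth $k$.
It is bounded by (\ref{PF}). With sums taken per unit time,
\[
\la FG\ra=\E\sum_{I_1}F(t_{I_1})\,\tau_{I_1}\,(L^k\Gamma)(B^{I_1})+O(\theta^k).
\]
By (\ref{PF}) and (\ref{LN}) we may replace $L^k\Gamma$ by $\psi\,\pi(\Gamma)$. The right
side becomes a bounded functional of $F$ times a bounded functional of $G$. Comparing with
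the cases $F=1$ and $G=1$ gives $\la FG\ra-\la F\ra\la G\ra=O(\theta^k)$. Truncating the
spins at size $k$ and using the tail bound proves Theorem 1(ii).

\paragraph{The plateau.}
Let $p>0$, $q>1$ and $P=p+q$. For an interval $Z$ put
$\Phi_m(B,Z)=\lambda_q^{-m}\E_B\int_Z\tau_m^{-q}dt$, the integral running over the times
covered at depth $m$. We need three estimates.

First, such a time is at most the sum of the lifetimes $\tau_{(j)}$ along its line of
ancestors, so $t^2\le C\sum_j(1+j)^2\tau_{(j)}^2$. The function $\ln\lambda_p$ is convex by
H\"older's inequality, and $\lambda_{1-\beta}\le U\E V^\beta<1\le\lambda_q$. Hence
$\lambda_{q-2}<\lambda_q$ and $\sum_j(1+j)^2\|L_{q-2}^j\|\lambda_q^{-j}<\infty$. By
Chebyshev's inequality,
\begin{equation}\label{reach}
\Phi_m(B,[x,\infty))\le C(1+x)^{-2}.
\end{equation}

Second, let $m'\ge m$. In $\Phi_m$ and $\Phi_{m'}$ replace the condition $t\in Z$ by the
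condition that the ancestor of depth $\lfloor m/2\rfloor$ is born in $Z$. By (\ref{cross})
the error is $O(\theta^m)$. Apply (\ref{PF}) to the families of these ancestors, and bound
the unscreened part by (\ref{LN}) and (\ref{thin}). The leading terms coincide, and
\begin{equation}\label{cauchy}
|\Phi_m-\Phi_{m'}|\le C\theta^m\,\Xi(B),\qquad
\Xi(B)=1+\sup_k(B_\infty-B_k)e^{vk}.
\end{equation}

Third, (\ref{front}) gives $\Xi(B^J)\le1+C\Theta/\tau_J$ for a screened $J$. Under $\nu_0$
the same holds for every $J$, with $\Theta_*$. So $K_d\Xi$ and $\nu_0N_d\Xi$ are at most
$C^{d+1}$. Interpolating with (\ref{K}) and using (\ref{ren}), we find
$\eta\in(0,1/4]$ such that $\nu_n(\Xi^\eta)\le C\lambda_P^n$ at order $P$.

Now sum, per unit time, over pairs of level-$n$ eddies with $t_{I'}\le t_I$:
\begin{equation}\label{pairs}
\lambda_q^{-m}\la\tau_n^{-p}\tau_{n+m}^{-q}\ra=
\E\sum_{I',I}\tau_I^{-p}\tau_{I'}^{1-q}\,
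\Phi_m\Big(B^{I'},\frac{I-t_{I'}}{\tau_{I'}}\Big).
\end{equation}
Put $w=\tau_{I'}/(\tau_{I'}+t_I-t_{I'})$. By (\ref{reach}) and (\ref{cauchy}), changing $m$
into $m'$ changes each $\Phi$ by at most $Cw^{3/2}\min(1,\theta^{\eta m}\Xi^\eta)$. Let
class $0$ consist of the pairs with $\tau_{I'}\le\tau_I$, and class $j\ge1$ of those with
$2^{j-1}<\tau_{I'}/\tau_I\le2^j$. By stationarity we may sum first over either member of
the pair.

At fixed $I'$ we have $\sum_Iw^{3/2}\le C2^j$, so class $j$ contributes at most
$C2^{j(p+1)}\theta^{\eta m}\lambda_P^n$. At fixed $I$ and $j\ge1$ we have
$\sum_{I'}w^{3/2}\le C$, so it also contributes at most $C2^{-j(q-1)}\lambda_P^n$. Summing
the smaller of the two bounds over $j$ gives $\lambda_P^n$ times a quantity exponentially
small in $m$. Dividing by $\la\tau_n^{-P}\ra$ and letting $n\to\infty$ proves the
convergence in (\ref{plateau}).

For positivity, consider the eddies of level $n-1$ with $B_3<1$. This set of inputs has
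positive $\pi$-measure. Keep in (\ref{pairs}) the terms where $I'$ is the first child and
ends in $(B_3,1)$, and $I$ is the first or second child. Then $B^{I'}\in\Bo$. By
(\ref{PF}) at order $q$ and (\ref{reach}),
\[
\liminf_m\Phi_m(B^{I'},[0,R))\ge\psi(B^{I'})-CR^{-2},
\]
which is positive for large $R$. The second child is longer than $R$ with positive
probability. Fatou's lemma gives $C^{(\infty)}_{p,q}>0$.

\subsection{Appendix D}
We finally prove Theorem 3, with $m$ fixed.

\paragraph{Uniform truncation.}
As $\gamma\to0$, $U\to\lceil\Lambda\rceil$. Take $\delta/\delta_0$ fixed and close to $1$,
and let $s=|p|+|q|$. The condition on $a,b$ gives $e^{2s\delta-v}\le\omega<1$ for all small
$\gamma$. Then $P=p+q$ is admissible, and
$\hat\lambda=\Lambda^{-P}\lambda_P\ge e^{-s\delta}$. By (\ref{theta}), $M\Theta^{1+s}$ is
bounded in $L^2$, so the constants in (\ref{crude}) are uniform in $\gamma$. By (\ref{dec})
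and (\ref{PF}), the limit
\[
\mathcal R(p,q)=\lim_n\la y_n^{-p}y_{n+m}^{-q}\ra/\la y_n^{-P}\ra
\]
exists, and the times with $d_n>i$ contribute $O(\omega^i)$ to it, uniformly in $\gamma$.

Let $D(t)\le d_n(t)$ be the number of levels $\le n$ at which the two lines differ. For
$d>i$ we obtain
\begin{equation}\label{trunc}
\mathcal R=\hat\lambda^{-d}\pi(H)+O(\omega^i),\qquad
1=\hat\lambda^{-d}\pi(H_0)+O(\omega^d).
\end{equation}
Here $H(B)$ and $H_0(B)$ are the mean integrals of
$y_d^{-p}y_{d+m}^{-q}\mathbf 1_{D\le i}$ and of $y_d^{-P}$ over the screened times covered
at depth $d$.

\paragraph{Regular inputs.}
At any fixed depth $j$, with probability tending to one, the births are within $o(1)$ of
the lattice $B_j+\Lambda^{-j}\mathbb Z$. Call $B$ {\it $\eta$-regular} if, for
$0\le j<d+m$, lattices $j$ and $j+1$ have no two points closer than $\eta$ in
$[0,1+\Lambda/(\Lambda-1)]$. We claim that
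\begin{equation}\label{reg}
\lim_{\eta\to0}\limsup_{\gamma\to0}\pi(B\hbox{ is not $\eta$-regular})=0 .
\end{equation}

The estimate (\ref{crude}) applies equally to $K_j$ and gives
$\|K_j\|\le C\omega^j\lambda_P^j$. So (\ref{ren}) yields
$\pi=\lambda_P^{-k}\pi S_k+O(\omega^k)$ in total variation. Fix $k$ and take $\eta$ small.
Since $\Lambda$ is irrational, each pair of consecutive lattices of depth $\le k+d+m$ has
at most one near coincidence in the bounded range of the family. Hence at most $C_d$
screened eddies of depth $k$ have an irregular input, with probability tending to one. By
(\ref{theta}) they contribute at most $C_d\omega^k$. Since $k$ is arbitrary, (\ref{reg})
follows.

\paragraph{The limit.}
For regular inputs, uniformly and with probability tending to one, the genealogy down to
depth $d+m$ is that of the lattices. It therefore does not depend on the Gaussian
variables, and $y^{-p}$ tends to $\exp(-a\sum\xi)$, the sum running along the line. A level
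shared by the two lines gives a factor $e^{(a+b)^2/2}$. A level where they differ gives
$e^{(a^2+b^2)/2}$. Each of the last $m$ levels gives $e^{b^2/2}$. If $Z$ is the screened
interval of the lattice family at depth $d$, then
\[
H=e^{d(a+b)^2/2+mb^2/2}\int_Z\rho^{D(t)}\mathbf 1_{D\le i}\,dt+o(1),\qquad
H_0=e^{d(a+b)^2/2}|Z|+o(1).
\]

The integrand is a Riemann integrable function of the phases of $t$ in the lattices
$d-i,\dots,d+m$. Their frequencies are rationally independent, because $\Lambda$ is
transcendental. By Weyl's theorem, time averages along such a linear flow tend to the
average over the torus, uniformly in the starting point. So, given $\eps$, there is an $R$
independent of $d$ such that, whenever $|Z|\ge R\Lambda^{-d}$, the mean over $Z$ is within
$\eps$ of $\E[\rho^{D_m};D_m\le i]$. By (\ref{theta}), the inputs with shorter $Z$
contribute $O(R\omega^d)$ to (\ref{trunc}).

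We let $\gamma\to0$, $\eta\to0$, $d\to\infty$, $\eps\to0$ and $i\to\infty$, in this order,
and find
\[
\mathcal R(p,q)\longrightarrow e^{mb^2/2}\,\E\rho^{D_m}.
\]
Since $C^{(m)}_{p,q}=\mathcal R(p,q)/\mathcal R(0,q)$, this is (\ref{weak}).

Moreover $\ln(y_{n+m}/y_n)=(\gamma/c)\sum_{j=1}^m(\s_{n+j}-h_0)$. So $\mathcal R(-q,q)$ is
the moment generating function of the normalized sum of spins, evaluated at $-q\gamma$. It
tends to $\E e^{b^2(m+2D_m)/2}$ for $b$ in a neighbourhood of $0$, which gives convergence
in law and of all moments.

For the opposite order of limits, fix $n$ and average over a long stretch $[0,T]$ of
level $0$. By Wald's identity the integrand is bounded in $L^2$ for all $a,b$. For small
$\eta$ there are at most $n+m$ near coincidences, each affecting a bounded time. Their
contribution, and that of the two ends, vanishes as $T\to\infty$. The same Gaussian
integration and Weyl average give $\E\rho^{\min(D_m,n)}$, which tends to (\ref{weak}).

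\end{document}
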